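\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[$L^p$ bounds on strongly perturbed tori]{Sharp $L^p$ bounds for quasimodes on strongly perturbed tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp $L^p$ bounds for quasimodes of width $\hbar\eps$ of an arbitrary smooth perturbation of size $\eps^2$ of the semiclassical Laplacian, on flat tori of any dimension. Below the Stein--Tomas exponent, Sogge's estimates hold with the frequency $1/\hbar$ replaced by $\eps/\hbar$. For $\eps\geq\hbar^{(d-1)/(d+1)}$, we obtain for every $p$ the bound conjectured by Germain and Rydin Myerson for the unperturbed Laplacian. For potentials, every supercritical case of Bourgain's eigenfunction conjecture implies its strongly perturbed version. Applications are given to magnetic Schr\"odinger operators and to nearly flat metrics.
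\end{abstract}

\maketitle

\section{Introduction}

The growth of $L^p$ norms is one of the basic ways to measure how high-frequency eigenfunctions concentrate. On a compact Riemannian manifold of dimension $d\geq2$, Sogge~\cite{So} proved that a normalized solution of $-\Delta u=\lambda^2u$ satisfies $\|u\|_p\lesssim\lambda^{\sigma}+\lambda^{\gamma+1/2}$. Here and below,
$$\sigma=\frac{d-1}{2}\Big(\frac12-\frac1p\Big),\qquad\gamma=\frac{d-2}{2}-\frac dp,\qquad p_c=\frac{2(d+1)}{d-1},\qquad p_*=\frac{2d}{d-2},$$
with $p_*=\infty$ if $d=2$. On a flat torus $\IT^d=\IR^d/\Gamma$ much better bounds hold. This article determines what remains of them when the Laplacian is strongly perturbed.

On the standard two-torus, eigenfunctions are uniformly bounded in $L^4$~\cite{Zy}. Bourgain~\cite{Bo} conjectured that, on the standard torus of any dimension,
\begin{equation}\label{e:bourgain}
\|u\|_p\leq C_\delta\lambda^{\gamma+\delta}\|u\|_2,\qquad p\geq p_*,\quad\delta>0.
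\end{equation}
This is classical for $p=\infty$. Bourgain and Demeter~\cite{BD} proved it for $d\geq4$ and $p\geq\frac{2(d-1)}{d-3}$, and they obtained the bound $C_\delta\lambda^\delta$ for $p\leq p_c$. The loss $\lambda^\delta$ was recently removed for large $p$ by Pezzi~\cite{Pe}, and for $p<p_c$ by the decoupling theorem of Wan and Yang~\cite{WY}. More generally, Germain and Rydin Myerson~\cite{GM} conjectured that, on any flat torus and for $\lambda^{-1}\leq\eps\leq1$, the spectral projector of $\sqrt{-\Delta}$ on $[\lambda-\eps,\lambda+\eps]$ has $L^2\to L^p$ norm at most $C_\delta\lambda^\delta\cB_p$, where
\begin{equation}\label{e:B}
\cB_p:=\kappa^{\sigma}+\kappa^{1/2}\lambda^{\gamma},\qquad\kappa:=\eps\lambda.
\end{equation}
See~\cite{Hi,GM,DG,GMP} for results in this direction. Several bounds of this kind are known to persist after adding a fixed potential~\cite{BBZ,BHSS}.

Larger perturbations behave differently. Consider $-\hbar^2\Delta/2+\eps^2V$ at energy $1/2$. If $\eps\leq\hbar$, the weak limits of the densities $|u|^2dx$ of eigenfunctions are absolutely continuous~\cite{AM}. If $\hbar\ll\eps\ll1$, quasimodes can concentrate on closed geodesics, by an example of Wunsch reported in~\cite{AFM}. Maci\`a and Rivi\`ere~\cite{MR} studied this \emph{strong perturbation regime} for $d=2$. They showed that, for quasimodes of width $o(\hbar\eps)$, the singular part of a weak limit is carried by the closed geodesics that are critical for the geodesic average of $V$. They also observed that uniform $L^p$ bounds must fail.

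What should replace these bounds? To our knowledge only two estimates were available: the universal one of Sogge, and the one obtained by regarding the perturbation as an error term. The latter replaces $\kappa$ by $\kappa^2$ in the flat bounds, and it gives nothing new once $\eps\geq\hbar^{1/2}$. We show that the right answer is $\cB_p$ itself, although the perturbation is $\kappa$ times larger than the spectral window.

We work on any flat torus of dimension $d\geq2$, with
\begin{equation}\label{e:P}
\hat P:=-\frac{\hbar^2\Delta}{2}+\eps^2\Op_\hbar^w(q),\qquad0<\hbar\leq\eps\leq\eps_0,\qquad\lambda:=\frac1\hbar,\quad\kappa:=\frac\eps\hbar.
\end{equation}
The symbol $q\in\mathcal C^\infty(T^*\IT^d;\IR)$ is bounded with all its derivatives. It may depend on $\hbar$ and $\eps$ provided these bounds are uniform. The small constant $\eps_0$ depends only on them and on the torus. The quality of a quasimode is measured by
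$$\|u\|_*:=\|u\|_2+\frac{1}{\hbar\eps}\Big\|\Big(\hat P-\frac12\Big)u\Big\|_2 .$$
In the three theorems below, $u\in H^2(\IT^d)$, $\delta>0$ and $\varphi\in\mathcal C_c^\infty(\IR^d)$ are arbitrary, and $C$ is independent of $u$, $\hbar$ and $\eps$.

\begin{theo}\label{t:sub}
For $2\leq p\leq p_c$, one has
$$\|u\|_p\leq C\eps^{-\delta}\Big(\frac\eps\hbar\Big)^{\frac{d-1}{2}\left(\frac12-\frac1p\right)}\|u\|_*.$$
One can take $\delta=0$ if
\begin{equation}\label{e:lossless}
d=2\ \text{ and }\ p\leq4,\qquad\text{or}\qquad d\geq3\ \text{ and }\ p<p_c.
\end{equation}
\end{theo}

For $\eps=\hbar$ and $d=2$ this contains Zygmund's inequality, and for $\eps=\eps_0$ it is Sogge's. In between, the power of $\eps/\hbar$ is attained by exact eigenfunctions. By H\"older's inequality, a quasimode cannot put a fixed part of its mass on a set of volume $o((\hbar/\eps)^{(d-1)/2})$. This identifies the smallest scale of the concentration described in~\cite{MR}.

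\begin{theo}\label{t:all}
Suppose that $\eps\geq\hbar^{\frac{d-1}{d+1}}$. Then, for every $2\leq p\leq\infty$,
$$\|\varphi(\hbar D)u\|_p\leq C\hbar^{-\delta}\,\cB_p\,\|u\|_*.$$
\end{theo}

The cutoff only excludes very high frequencies. It can be dropped for $u$ in the range of $\mathbf 1_{[-\hbar\eps,\hbar\eps]}(\hat P-1/2)$, so the theorem bounds this projector. Both terms of $\cB_p$ are necessary. For smaller $\eps$, the case $q=0$, $p=\infty$ already asks for more than Landau's classical bound on lattice points in thin shells. In that range we compare with the flat problem. Set
$$F_p:=\sup_{1/4\leq E\leq1}\big\|\mathbf 1_{[E-\hbar\eps,E+\hbar\eps]}(-\hbar^2\Delta/2)\big\|_{L^2\to L^p}.$$

\begin{theo}\label{t:transfer}
Suppose that $q=V(x)$. Then, for all $\hbar\leq\eps\leq\eps_0$ and $p\geq p_*$,
$$\|\varphi(\hbar D)u\|_p\leq C\hbar^{-\delta}F_p\,\|u\|_*.$$
In particular, on the standard torus, the bound of Theorem~\ref{t:all} holds for all such $\eps$ at every exponent for which~\eqref{e:bourgain} is true. This includes $p=\infty$, and $p\geq\frac{2(d-1)}{d-3}$ if $d\geq4$.
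\end{theo}

On the standard two-torus, interpolation then gives all of Sogge's estimates, $2\leq p\leq\infty$, with $\eps/\hbar$ in place of the frequency and a loss $\hbar^{-\delta}$. We do not prove new cases of~\eqref{e:bourgain} itself. We also leave open the sharp two-parameter bound when $p_c<p<p_*$ and $\eps<\hbar^{(d-1)/(d+1)}$.

Strong perturbations arise from fixed operators as well: a magnetic potential corresponds to $\eps=\hbar^{1/2}$.

\begin{coro}\label{c:fixed}
Let $\|u\|_2=1$ and $\lambda\geq1$.
\begin{enumerate}
\item Let $A$ and $V$ be smooth and real on $\IT^d$, and let $((D-A)^2+V)u=\lambda^2u$. In the range~\eqref{e:lossless}, one has $\|u\|_p\leq C\lambda^{\sigma/2}$. If $d\geq3$, then $\|u\|_p\leq C_\delta\lambda^\delta(\lambda^{\sigma/2}+\lambda^{\gamma+1/4})$ for all $p\geq2$.
\item Let $g=g_{\rm flat}+\eps^2g_1$, with $g_1$ in a bounded subset of $\mathcal C^\infty$ and $\eps$ small, and let $-\Delta_gu=\lambda^2u$. In the range~\eqref{e:lossless}, one has $\|u\|_p\leq C(1+\eps\lambda)^\sigma$.
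\end{enumerate}
In the range~\eqref{e:lossless}, both bounds are attained for suitable $A$ and $g_1$.
\end{coro}

\subsection*{Organization of the article}
Section~\ref{s:statement} cuts a quasimode into pieces at the second microlocal scale and states our estimates for these pieces. Section~\ref{s:from} deduces the results above and shows that they are sharp. The estimates on the pieces are proved in Section~\ref{s:proof}. Appendix~\ref{a:lattice} contains a lattice point count, and Appendix~\ref{a:background} recalls the decoupling and dispersive inequalities that we use.

\section{Estimates at the second microlocal scale}\label{s:statement}

\subsection{Set-up and conventions}
The torus carries its normalized measure. We write $n=d-1$, $D=-i\nabla$ and $e_k(x)=e^{ik\cdot x}$, where $k$ belongs to the lattice $\Gamma^*$ of frequencies. Put
$$H:=\hbar^{-2}\Big(\hat P-\frac12\Big)=H_0(D)+\kappa^2Q,\qquad H_0(\xi):=\frac{|\xi|^2-\lambda^2}{2},$$
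so that $\|u\|_*=\|u\|_2+\kappa^{-1}\|Hu\|_2$. In terms of the Fourier coefficients of $q$ in $x$,
\begin{equation}\label{e:Q}
Q=\Op_\hbar^w(q)=\sum_{v\in\Gamma^*}e_v\,\hat q_v\big(\hbar(D+v/2)\big).
\end{equation}

Fix $0<\delta<1/(d+1)$. Deleting the terms with $|v|>\kappa^\delta$ preserves the symbol bounds and changes $H$ by an operator of norm $\cO_\delta(1)$. It therefore replaces $\|\cdot\|_*$ by an equivalent norm, and \emph{we assume that $\hat q_v=0$ for $|v|>\kappa^\delta$}.

Implicit constants may depend on $\Gamma$, $p$, $\delta$ and the bounds on $q$. We write $A\lessapprox B$ if $A\lesssim\lambda^{C\delta}B$ with $C=C(d)$. An error is \emph{negligible} if it is $\cO(\lambda^{-10d})$ in $\mathcal C^2(\IT^d)$ for normalized data. For bounded $\lambda$ all our results follow from Sobolev's and Bernstein's inequalities, so we take $\lambda$ large. We will use the identities
\begin{equation}\label{e:exponents}
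4\sigma-\frac2p=1+2\gamma,\qquad n\Big(1-\frac{p_c}{p}\Big)=2\gamma+1-\frac2p .
\end{equation}
For $p\leq p_*$, one has $\gamma\leq0$ and $2\sigma<1$. For $p\leq p_c$, one has $\sigma\leq1/p$, and hence $\cB_p\leq2\kappa^\sigma$.

\begin{rema}\label{r:amplitude}
If functions $\alpha_k$ are bounded in $\mathcal C^{d+1}(\IT^d)$, then $|\hat\alpha_k(v)|\lesssim\la v\ra^{-d-1}$. Expanding them in Fourier series shows that, for any functions $\phi_k$, the $\ell^2\to L^p$ norm of $f\mapsto\sum f_k\alpha_k\phi_k$ is at most a constant times that of $f\mapsto\sum f_k\phi_k$.
\end{rema}

\subsection{Two-microlocal pieces}
Choose $\chi\in\mathcal C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. For $\theta\in\kappa\IZ^d$, set
$$u_\theta:=\chi\Big(\frac{D-\theta}{\kappa}\Big)u,\qquad\Box^\theta_j:=\theta+[-j\kappa,j\kappa]^d .$$
In the variable $\hbar D$, this is a localization at the scale $\eps$ used in~\cite{MR}. Let $\cT$ be the set of $\theta$ such that $\big||\theta|-\lambda\big|\leq2\sqrt d\,\kappa$. For $\cS\subset\cT$, put
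$$u_\cS:=\sum_{\theta\in\cS}u_\theta,\qquad\cN(\cS):=\sum_{\theta\in\cS}\|u_\theta\|_*^2 .$$
Since $Hu_\theta$ has its frequencies in $\Box_2^\theta$, one has $\|u_\cS\|_*^2\lesssim\cN(\cS)$.

\begin{lemm}\label{l:pieces}
One has $\cN(\cT)\lesssim\|u\|_*^2$, and $\|u-u_\cT\|_p\lesssim\lambda^\gamma\|u\|_*$ for $2\leq p\leq p_*$.
\end{lemm}

\subsection{Main results}
The first two statements hold whatever the arithmetic of $\theta$.

\begin{theo}[Decoupling for quasimodes]\label{t:dec}
Let $L\geq\kappa$ and $e\in\IR$. Let $(w_\tau)$ be trigonometric polynomials with frequencies in boundedly overlapping balls of radius $\asymp L$, each within distance $\cO(L)$ of the sphere $|\xi|=\lambda$. Suppose either that $2\leq p\leq p_c$, or that $2\leq p\leq p_*$ and all the balls are within distance $\cO(L)$ of one hyperplane through the origin. Then, for every $\delta'>0$,
$$\Big\|\sum_\tau w_\tau\Big\|_p^2\lesssim\Big(1+\frac\lambda L\Big)^{\delta'}\sum_\tau\Big(\|w_\tau\|_p^2+\kappa^{-2}\|(H-e)w_\tau\|_2^2\Big).$$
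In the range~\eqref{e:lossless}, one can take $\delta'=0$.
\end{theo}

\begin{theo}[One piece]\label{t:one}
For $\theta\in\cT$ and $2\leq p\leq p_*$, one has $\|u_\theta\|_p\lesssim\cB_p\|u_\theta\|_*$.
\end{theo}

We say that $\theta\in\cT$ is \emph{$\mu$-nonresonant} if
$$|\theta\cdot v|\geq\kappa/\mu\qquad\text{for all }v\in\Gamma^*\text{ with }0<|v|\leq\kappa^\delta .$$
The corresponding pieces are superpositions of distorted plane waves.

\begin{prop}[Normal form]\label{p:normal}
Suppose that $\kappa\geq\lambda^\delta$, that $0<\mu\leq\kappa^{-\delta}$, and that $\theta$ is $\mu$-nonresonant. Put $\omega=\theta/\kappa$. There are real smooth functions $S(x,\xi)$ on $\IT^d\times[-4,4]^d$ and $E$ on $\Box_4^\theta$, independent of $u$, with the following properties.
\begin{enumerate}
\item Both $S$ and $(\omega\cdot\partial_x)\partial_\xi S$ are $\cO(\mu)$ in $\mathcal C^\infty$. Moreover $\nabla E=\theta+\cO(\kappa)$ and $\nabla^2E=\mathrm{Id}+\cO(\mu)$. If $q=V(x)$, then $E=H_0+\kappa^2\int V+\cO(\kappa^2\mu^2)$.
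\item The functions
$$\psi_k(x):=\exp\Big(ik\cdot x+i\kappa S\Big(x,\frac{k-\theta}{\kappa}\Big)\Big),\qquad k\in\Gamma^*\cap\Box_2^\theta,$$
have their frequencies in $\Box_3^\theta$ up to negligible errors. For all coefficients $f$,
$$\Big\|\sum f_k\psi_k\Big\|_2\asymp\|f\|_{\ell^2},\qquad\Big\|\sum f_k\,(H-E(k))\psi_k\Big\|_2\lesssim\kappa\|f\|_{\ell^2}.$$
\item Up to a negligible error, $u_\theta=\sum f_k\psi_k$ with $\sum\la E(k)/\kappa\ra^2|f_k|^2\lesssim\|u_\theta\|_*^2$.
\end{enumerate}
\end{prop}

\begin{theo}[Nonresonant pieces]\label{t:nonres}
Suppose that $\kappa\geq\lambda^\delta$, and put $Y:=\kappa^{(d+1)/2}$. Let $\cS\subset\cT$ have diameter $\cO(Y)$ and consist of $\kappa^{-\delta}$-nonresonant points. Then, for $p_c\leq p\leq p_*$,
\begin{equation}\label{e:key}
\|u_\cS\|_p\lessapprox\big(\kappa^\sigma+\kappa^{1/2}\min(\lambda,Y)^\gamma\big)\,\cN(\cS)^{1/2}.
\end{equation}
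\end{theo}

\subsection{Comparison with the flat case}
If $q=0$, a quasimode lives in a shell of thickness $\kappa/\lambda$, and decoupling cuts it into caps of size $\kappa^{1/2}$. The perturbation thickens the shell to $\kappa^2/\lambda$, so decoupling stops at the size $\kappa$. This is also the smallest size at which frequency cutoffs preserve quasimodes. We recover the missing scales in two ways. Theorem~\ref{t:one} uses dispersion on the universal cover, over a distance $1/\eps$, and then averages over fundamental domains. Theorem~\ref{t:nonres} continues the decoupling down to $\kappa^{1/2}$, changing coordinates on the torus at each step. Resonant pieces are not covered by the second method. However, they lie near few hyperplanes, and there decoupling is available up to $p_*$.

\section{From Theorems~\ref{t:dec}, \ref{t:one} and~\ref{t:nonres} to the main theorems}\label{s:from}

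\subsection{Proof of Theorems~\ref{t:sub} and~\ref{t:all}}
Apply Theorem~\ref{t:dec} to $(u_\theta)_{\theta\in\cT}$ with $L=\kappa$ and $e=0$. As $\lambda/\kappa=1/\eps$, Theorem~\ref{t:one} and Lemma~\ref{l:pieces} then give Theorem~\ref{t:sub}.

Next let $p\leq p_*$ and $L\geq\kappa$, and let $\cS\subset\cT$ lie within $\cO(L)$ of a hyperplane through the origin. If $\tau$ runs over a grid of cubes of side $L$, Theorem~\ref{t:dec} gives
\begin{equation}\label{e:slab}
\|u_\cS\|_p^2\lessapprox\sum_\tau\|u_{\cS\cap\tau}\|_p^2+\cN(\cS).
\end{equation}
Take $L=\kappa^{1+\delta}$. Each $\tau$ contains $\cO(\kappa^{d\delta})$ points $\theta$, so Theorem~\ref{t:one} yields $\|u_\cS\|_p^2\lessapprox\cB_p^2\cN(\cS)$. The points that are not $\kappa^{-\delta}$-nonresonant can be split into $\cO(\kappa^{d\delta})$ such sets, one for each $v$. Since $\gamma\leq0$, we conclude that \emph{\eqref{e:key} holds for every $\cS\subset\cT$ of diameter $\cO(Y)$}, provided $\kappa\geq\lambda^\delta$.

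The hypothesis of Theorem~\ref{t:all} says that $Y\geq\lambda$. We may thus take $\cS=\cT$. Together with Lemma~\ref{l:pieces} and Theorem~\ref{t:sub}, this proves Theorem~\ref{t:all} for $p\leq p_*$, as $\delta$ is arbitrary. For $p>p_*$, use $\cB_{p_*}\leq2\kappa^{1/2}$ and Bernstein's inequality
\begin{equation}\label{e:bernstein}
\|\varphi(\hbar D)\|_{L^{p_*}\to L^p}\lesssim\lambda^{\gamma}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:transfer}}
Put $E_0=H_0+\kappa^2\int V$. If $f$ has its frequencies within $\cO(\kappa)$ of the sphere, we cut its spectrum into windows and apply the Cauchy--Schwarz inequality to get
\begin{equation}\label{e:flat}
\|f\|_p\lesssim F_p\,\|\la E_0(D)/\kappa\ra f\|_2 .
\end{equation}
We will see in paragraph~\ref{ss:sharp} that $F_p\gtrsim\kappa^{1/2}\lambda^\gamma$. Hence Lemma~\ref{l:pieces} and~\eqref{e:bernstein} take care of $u-u_\cT$. If $\kappa\leq\lambda^\delta$, then~\eqref{e:flat} gives $\|u_\cT\|_p\lesssim\kappa F_p\|u\|_*$, which is enough. So suppose that $\kappa\geq\lambda^\delta$, and set $\mu=\kappa/Y=\kappa^{-n/2}$.

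The points that are not $\mu$-nonresonant split into $\cO(\kappa^{d\delta})$ sets, each within $\cO(Y)$ of a hyperplane. To each of them we apply~\eqref{e:slab} with $L=Y$, and then~\eqref{e:key}, both at $p_*$. Their total contribution is $\lessapprox\kappa^{1/2}\|u\|_*$ in $L^{p_*}$, and~\eqref{e:bernstein} gives the required bound in $L^p$.

For the remaining $\theta$, write $u_\theta=\sum_kf_k^\theta\psi_k^\theta$ as in Proposition~\ref{p:normal}. As $\kappa^2\mu^2\leq\kappa$, we have
$$\sum_{\theta,k}\la E_0(k)/\kappa\ra^2|f_k^\theta|^2\lesssim\|u\|_*^2,$$
and each $k$ occurs for $\cO(1)$ values of $\theta$. If $d\geq3$, then $\kappa\mu\leq1$, so $\psi_k^\theta$ is $e_k$ times a function bounded in $\mathcal C^\infty$. We conclude by Remark~\ref{r:amplitude} and~\eqref{e:flat}. If $d=2$, then $p=\infty$ and each window contains at most $F_\infty^2$ frequencies. Since $|\psi_k^\theta|=1$, the sum is bounded pointwise by $\sum|f_k^\theta|\lesssim F_\infty\|u\|_*$.

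Finally, on the standard torus a window contains $\cO(\kappa)$ distinct eigenvalues. Thus~\eqref{e:bourgain} implies $F_p\lessapprox\kappa^{1/2}\lambda^\gamma$.

\subsection{Sharpness}\label{ss:sharp}
Let $\Gamma=\IZ^d$, $x=(y,z)\in\IT^n\times\IT$ and $V(y)=\sum_j(1-\cos2\pi y_j)$. A test function of width $\kappa^{-1/2}$ shows that the normalized ground state $\phi$ of $-\Delta_y/2+\kappa^2V$ has energy $e_0=\cO(\kappa)$. Hence $\int V|\phi|^2\lesssim\kappa^{-1}$, and half of the mass of $\phi$ lies in a ball of radius $\cO(\kappa^{-1/2})$. By H\"older's inequality, $\|\phi\|_p\gtrsim\kappa^\sigma$. For any $\kappa\geq1$ and any integer $N\gg\kappa$, the function $e^{2i\pi Nz}\phi(y)$ is an exact eigenfunction of $\hat P$ at energy $1/2$, with $\lambda^2=4\pi^2N^2+2e_0$. So the first term of $\cB_p$ is necessary.

The second term is necessary for every $q$, at some energy in $[1/4,1]$. (Such an energy is brought back to $1/2$ by rescaling $\hbar$, $\eps$ and $q$.) Indeed, $\hat P$ has $\gtrsim\lambda^d$ eigenvalues in $[1/4,1]$ by the min-max principle. Some window of width $\hbar\eps$ thus contains $\gtrsim\kappa\lambda^{d-2}$ of them. The corresponding space contains a normalized $u$ with $\|u\|_\infty^2\gtrsim\kappa\lambda^{d-2}$. By ellipticity~\cite{Zw}, $u=\varphi(\hbar D)u+\cO(\hbar^\infty)$ in $\mathcal C^\infty$ if $\varphi=1$ on $\{|\xi|\leq3\}$. Bernstein's inequality then gives $\|u\|_p\gtrsim\kappa^{1/2}\lambda^\gamma$.

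\subsection{Proof of Corollary~\ref{c:fixed}}
After multiplication by $\hbar^2/2$, the magnetic operator has the form~\eqref{e:P} with $\eps=\hbar^{1/2}$ and $q=-A\cdot\xi+\frac\hbar2(|A|^2+V)$. After conjugation by $(\det g)^{1/4}$, the same is true of $-\Delta_g$, with $\max(\eps,\hbar)$ as parameter and $q$ quadratic in $\xi$. In both cases $u=\varphi(\hbar D)u+\cO(\hbar^\infty)$ as above. We may therefore cut off $q$ for large $\xi$ and still have $\|u\|_*\lesssim1$. Now apply Theorems~\ref{t:sub} and~\ref{t:all}, noting that $\frac{d-1}{d+1}\geq\frac12$ when $d\geq3$. For sharpness, separate variables as in paragraph~\ref{ss:sharp}, with $A=-V(y)\,dz$ and with $g=dy^2+(1+\eps^2V(y))^{-1}dz^2$.

\section{Proof of the two-microlocal statements}\label{s:proof}

\subsection{Proof of Lemma~\ref{l:pieces}}
Write $\chi_\theta=\chi((\cdot-\theta)/\kappa)$. For any Fourier multiplier $m(D)$,
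$$[\chi_\theta(D),e_vm(D)]=e_vm(D)\big(\chi_\theta(D+v)-\chi_\theta(D)\big),$$
and $\sum_\theta|\chi_\theta(k+v)-\chi_\theta(k)|^2\lesssim|v|^2\kappa^{-2}$. By~\eqref{e:Q}, we get $\sum_\theta\|[\chi_\theta(D),H]u\|_2^2\lesssim\kappa^2\|u\|_2^2$. This proves the first claim.

Let $w=u-u_\cT$, so that $\|w\|_*\lesssim\|u\|_*$. The frequencies of $w$ satisfy $|H_0(k)|\geq\lambda\kappa/2$. Hence $\kappa^2\|Qw\|_2\lesssim\eps\|H_0(D)w\|_2$, and $\|H_0(D)w\|_2\lesssim\kappa\|u\|_*$ if $\eps_0$ is small. Put $1/r=1/2-1/p\leq1/d$. On these frequencies, the $\ell^r$ norm of $1/H_0$ is $\cO(\lambda^{d/r}/(\lambda\kappa))$. The H\"older and Hausdorff--Young inequalities give $\|w\|_p\lesssim\lambda^{d/r-1}\|u\|_*=\lambda^\gamma\|u\|_*$.

\subsection{Proof of Theorem~\ref{t:dec}}
We may assume that $L\ll\lambda$, since otherwise there are $\cO(1)$ terms. The functions $w_\tau$ are not supported in a thin shell. We will express them through functions that are.

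Let $CL$ bound the radii of the balls. For a multiplier $m$, let $\|m\|$ be the supremum of the $L^p$ operator norms of $m(D)$ on polynomials with frequencies in a ball of radius $CL$, over all centers. This norm is submultiplicative and invariant under translation by $\Gamma^*$, and it dominates $\sup|m|$. Therefore the operators $\sum_ve_vm_v(D)$, normed by $\sum_v\|m_v\|$, form a Banach algebra. The operator $Q$ has norm $\cO(1)$ in it, because the multipliers in~\eqref{e:Q} vary on the scale $\lambda\geq L$.

Let $M\geq1$ and $G=(H_0-e)/(ML^2)$. On a ball centered at $\xi_0$, the function $G$ is affine up to the term $|\xi-\xi_0|^2/(2ML^2)$. Hence $\|e^{itG}\|\lesssim\la t\ra^{d+1}$, uniformly in $M$ and $e$. Fix $\beta\in\mathcal C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The Fourier transforms of $\beta(s)$ and of $(1-\beta(s))/s$ are locally integrable and decay rapidly at infinity. So the multipliers
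$$B:=\beta(G),\qquad R:=\frac{1-\beta(G)}{H_0-e}$$
satisfy $\|B\|\lesssim1$ and $\|\kappa^2R\|\lesssim1/M$. For a large fixed $M$, a Neumann series gives
$$(1+\kappa^2RQ)^{-1}=\sum_ve_vm_v(D),\qquad\sum_v\|m_v\|\leq2.$$
Put $r_\tau=(H-e)w_\tau$. Then $(1+\kappa^2RQ)w_\tau=Bw_\tau+Rr_\tau$, and so
$$\sum_\tau w_\tau=\sum_ve_v\Big(\sum_\tau m_v(D)Bw_\tau+\sum_\tau m_v(D)Rr_\tau\Big).$$

The functions $m_v(D)Bw_\tau$ have their frequencies in one shell of radius $\asymp\lambda$ and thickness $\cO(L^2/\lambda)$. If $\mathcal D$ is the constant of Theorem~\ref{t:BD}, their sum has $L^p$ norm $\lesssim\mathcal D\|m_v\|(\sum\|w_\tau\|_p^2)^{1/2}$.

For the second sum, let $\Pi_j$ be the projector on the shell $j\leq(H_0-e)/L^2<j+1$. There, $|R|\lesssim\la j\ra^{-1}L^{-2}$. Each $r_\tau$ has its frequencies in a ball of radius $(C+1)L$. Passing from $L^p$ to $L^2$ on such a ball costs $L^{d(1/2-1/p)}\leq L$, because $p\leq p_*$. Applying Theorem~\ref{t:BD} in each shell, we bound the second sum by a constant times
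$$\mathcal D\|m_v\|\sum_j\frac{1}{\la j\ra L}\Big(\sum_\tau\|\Pi_jr_\tau\|_2^2\Big)^{1/2}\lesssim\frac{\mathcal D\|m_v\|}{\kappa}\Big(\sum_\tau\|r_\tau\|_2^2\Big)^{1/2}.$$
Summing over $v$ completes the proof.

\subsection{Proof of Theorem~\ref{t:one}}
As in~\cite{KTZ}, we treat one space variable as time. The new point is that the resulting equation disperses over a distance $1/\eps$, which periodicity converts into a gain. Normalize $\|u_\theta\|_*=1$ and put $h=1/\kappa$.

\subsubsection{An evolution equation on the cover}
Choose orthonormal coordinates $x=(z,y)\in\IR\times\IR^n$ with the $z$-axis along $\theta$, and let $\xi=(\zeta,\eta)$ be the dual variables. Let $\Psi_0$ be a Schwartz function whose Fourier transform is supported in a ball of radius at most $1$ with disjoint $\Gamma^*$-translates. We also require $|\Psi_0|\geq1/2$ on $[0,1]\times\{|y|\leq R_0\}$, where $R_0$ is the diameter of a fundamental parallelepiped $\Omega$ of $\Gamma$. Set
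$$\Psi(x)=\Psi_0(\eps z,y),\qquad w=e^{-i\lambda z}u_\theta,\qquad W=\Psi w .$$
The frequencies of $w$ and $W$ have length at most $C_0\kappa$, with $C_0=4\sqrt d$. Let
$$b(x,\xi)=\tfrac12|\xi|^2\chi_1(\xi)+q\big(x,\theta/|\theta|+\eps\xi\big),$$
where $\chi_1\in\mathcal C_c^\infty$ is real and equal to $1$ for $|\xi|\leq4C_0$. Since $\eps h=1/\lambda$, one has
$$\big(hD_z+\eps\Op_h^w(b)\big)w=\eps h\,e^{-i\lambda z}\kappa^{-1}Hu_\theta .$$

The functions $\Psi e_k$ have disjoint Fourier supports. So $\|\Psi f\|_{L^2(\IR^d)}=c\eps^{-1/2}\|f\|_2$ for periodic $f$. For the same reason, $\|[m(hD),\Psi]w\|_{L^2(\IR^d)}\lesssim h\eps^{-1/2}\|\nabla m\|_\infty$. We apply this to each term of the expansion~\eqref{e:Q} of $\Op_h^w(b)$. As $D_z\Psi$ carries a factor $\eps$, we obtain
\begin{equation}\label{e:cover}
\|W\|_{L^2(\IR^d)}+(\eps h)^{-1}\big\|\big(hD_z+\eps\Op_h^w(b)\big)W\big\|_{L^2(\IR^d)}\lesssim\eps^{-1/2}.
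\end{equation}

For small $\eps$, the equation $a=b(x,-\eps a,\eta)$ has a unique solution $a(x,\eta)$, and
$$\zeta+\eps b=(1+\eps a_1)(\zeta+\eps a),$$
where $a$ and $a_1$ are real and bounded with all their derivatives. Moreover $\partial_\eta^2a=\mathrm{Id}+\cO(\eps)$ for $|\eta|\leq3C_0$. By the composition formula~\cite[Ch.~4]{Zw}, the factorization holds for the quantized operators with an error $\cO(\eps h)$ on $L^2$. The operator $1+\eps\Op_h^w(a_1)$ has a bounded inverse. Thus~\eqref{e:cover} holds with $a$ in place of $b$.

Put $t=\eps z$, and let $U(t,t')$ be the unitary propagator of $hD_t+\Op_h^w(a(t/\eps,\cdot))$ on $L^2(\IR^n)$. We have shown that
$$Z(t):=U(0,t)W(t/\eps,\cdot)\quad\text{is bounded in }H^1(\IR;L^2(\IR^n)).$$
Let $\chi_0(\eta)$ be real, equal to $1$ for $|\eta|\leq C_0$ and supported in $|\eta|\leq2C_0$. Then $W=\chi_0(hD_y)W$. Lemma~\ref{l:disp} and interpolation give, for $z,z'\in[0,t_0/\eps]$,
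$$\|\chi_0(hD_y)U(\eps z,\eps z')\chi_0(hD_y)\|_{L^{p'}\to L^p}\lesssim K(z-z'),\qquad K(z):=\kappa^{4\sigma}(1+\kappa\eps|z|)^{-2\sigma}.$$

\subsubsection{Averaging over fundamental domains}
Let $J=\lfloor t_0/(4R_0\eps)\rfloor\asymp1/\eps$. For $1\leq j\leq J$, let $\Omega_j$ be a $\Gamma$-translate of $\Omega$ containing $(3R_0j,0)$. Given $g$ on $\IT^d$ with $\|g\|_{p'}=1$, put
$$G=\frac1J\sum_{j=1}^J\mathbf 1_{\Omega_j}\frac{e^{-i\lambda z}g}{\overline\Psi},\qquad\text{so that}\quad\la W,G\ra_{L^2(\IR^d)}=|\Omega|\,\la u_\theta,g\ra .$$
Writing $Z(t)=Z(0)+\int_0^tZ'$, we get
\begin{align*}
|\la u_\theta,g\ra|^2&\lesssim\sup_{z_0}\Big\|\int_{z\geq z_0}U(0,\eps z)\chi_0(hD_y)G(z,\cdot)\,dz\Big\|_{L^2(\IR^n)}^2\\
&\lesssim\iint K(z-z')\,\|G(z,\cdot)\|_{p'}\|G(z',\cdot)\|_{p'}\,dz\,dz'.
\end{align*}
The function $z\mapsto\|G(z,\cdot)\|_{p'}$ is supported in the intervals $|z-3R_0j|\leq R_0$, and its $L^{p'}$ norm on each of them is $\cO(\eps)$. Since $2\sigma<1$, pairs of distinct intervals contribute
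$$\lesssim\eps\sum_{j=1}^J\Big(\frac{\kappa}{\eps j}\Big)^{2\sigma}\lesssim\kappa^{2\sigma}.$$

It remains to treat the diagonal pairs. If $p\leq p_c$, use $K(z)\leq(\kappa/(\eps|z|))^{2\sigma}$ and $2\sigma\leq2/p$. Young's inequality, or the Hardy--Littlewood--Sobolev inequality at $p=p_c$, bounds their contribution by $\eps^{1-2\sigma}\kappa^{2\sigma}$. If $p>p_c$, Young's inequality and~\eqref{e:exponents} bound it by
$$\eps\|K\|_{L^{p/2}(\IR)}\lesssim\eps\kappa^{4\sigma}(\kappa\eps)^{-2/p}=\kappa\lambda^{2\gamma}\eps^{n(1-p_c/p)}\leq\kappa\lambda^{2\gamma}.$$
This proves the theorem.

\subsection{Proof of Proposition~\ref{p:normal}}
The construction is the classical nonresonant perturbation series; see~\cite{BLM} for a quantum version with fixed potentials. Testing the nonresonance condition on a shortest vector of $\Gamma^*$ shows that $\eps\lesssim\mu$. This time, let $b(x,\xi)=|\xi|^2/2+q(x,\hbar\theta+\eps\xi)$. Let $\mathcal L$ be the inverse of $\omega\cdot\partial_x$ on the modes $0<|v|\leq\kappa^\delta$, extended by $0$ on the other modes. It has norm at most $\mu$ on every Sobolev space. Define
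$$S_0=0,\qquad g_j=b(x,\xi+\partial_xS_j),\qquad S_{j+1}=-\mathcal Lg_j .$$
By induction, $S_{j+1}-S_j=\cO(\mu^{j+1})$ in $\mathcal C^\infty$. Take $N=\lceil1/\delta\rceil$ and $S=S_{N+1}$, and let $\bar g(\xi)$ be the mean of $g_N$ in $x$. The modes $|v|>\kappa^\delta$ of $g_N$ contribute $\cO(\kappa^{-\infty})$, so
\begin{equation}\label{e:HJ}
\omega\cdot\partial_xS+b(x,\xi+\partial_xS)=\bar g(\xi)+\cO(\kappa^{-1})\quad\text{in }\mathcal C^\infty .
\end{equation}
Set $E(\theta+\kappa\xi)=H_0(\theta)+\kappa^2(\omega\cdot\xi+\bar g(\xi))$. Part (1) follows from $g_N=|\xi|^2/2+q(x,\hbar\theta)+\cO(\mu)$ in $\mathcal C^\infty$. When $q=V$, we also use that $\bar g=|\xi|^2/2+\int V+\frac12\int|\partial_xS_N|^2$.

By~\eqref{e:HJ} and~\eqref{e:wkb}, $(H-E(k))\psi_k=\kappa\alpha_k\psi_k$ with $\alpha_k$ bounded in $\mathcal C^\infty$. Next, multiply $S$ by a cutoff in $\xi$ equal to $1$ on $[-2,2]^d$ and supported in $(-4,4)^d$. This defines $\psi_k$ for all $k\in\Gamma^*$, with $\psi_k=e_k$ for all but finitely many $k$. The phase of $\psi_k\overline{\psi_l}$ is $(k-l)\cdot x$ plus a function that is $\cO(\mu|k-l|)$ in $\mathcal C^\infty$. For $k\neq l$, its integral is therefore $\cO(\mu|k-l|)$, and it is also $\cO(|k-l|^{-\infty})$ by integration by parts. Hence, for every $M$,
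\begin{equation}\label{e:gram}
\la\psi_k,\psi_l\ra=\delta_{kl}+\cO\big(\mu^{1/2}\la k-l\ra^{-M}\big).
\end{equation}
Integration by parts likewise gives $\la\psi_k,e_l\ra=\cO(|k-l|^{-M})$ for $|k-l|\geq\kappa/2$. With Schur's test and Remark~\ref{r:amplitude}, these bounds prove (2).

The operator $A:e_k\mapsto\psi_k$ is injective and differs from the identity by a finite rank operator. It is thus invertible, and $u_\theta=Af$ with $f=(A^*A)^{-1}A^*u_\theta$. Consider $\ell^2$ with the weight $\la\dist(k,\Box_{3/2}^\theta)\ra^M$. In this space, $A^*u_\theta$ has norm $\cO(\|u_\theta\|_2)$, and $A^*A$ is close to the identity by~\eqref{e:gram}. So $f$ has norm $\cO(\|u_\theta\|_2)$ there. Since $\kappa\geq\lambda^\delta$, the terms with $k\notin\Box_2^\theta$ are negligible if $M$ is large. After discarding them,
$$\sum E(k)f_k\psi_k=Hu_\theta-\sum f_k(H-E(k))\psi_k+\cO_{L^2}(\|u_\theta\|_2),$$
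and (3) follows from (2).

\subsection{Proof of Theorem~\ref{t:nonres}}
In this paragraph, $\mu=\kappa^{-\delta}$ and $\rho=\kappa^{1/2}$.

\subsubsection{Decoupling the distorted plane waves}
The next lemma is proved by an iteration in the spirit of~\cite{PS,BHS}.

\begin{lemm}\label{l:distorted}
Let $\theta$ be $\mu$-nonresonant, and let $e\in\IR$. Let $X$ be a set of frequencies $k\in\Box_2^\theta$ with $|E(k)-e|\leq\kappa$, having at most $m$ points in each cube of side $\rho$. Then
$$\Big\|\sum_{k\in X}f_k\psi_k\Big\|_{p_c}\lessapprox m^{\frac12-\frac1{p_c}}\|f\|_{\ell^2}.$$
\end{lemm}

\begin{proof}
For $\rho\leq L\leq4\kappa$, let $I(L)$ be the best constant in this inequality for $f$ supported in a subcube of $\Box_2^\theta$ of side $L$. Interpolation between $L^2$ and $L^\infty$ gives $I(\rho)\lesssim m^{1/2-1/p_c}$. We claim that
\begin{equation}\label{e:step}
I(L)\lesssim\lambda^{\delta^2}I(L')+1,\qquad L':=\max(\rho,\mu^{1/4}L).
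\end{equation}
The lemma follows after $\cO(1/\delta)$ iterations.

Let $k_0=\theta+\kappa\xi_0$ be the center of the subcube. By Taylor's formula,
$$\kappa S\Big(x,\frac{k-\theta}{\kappa}\Big)=\kappa S(x,\xi_0)+(k-k_0)\cdot\partial_\xi S(x,\xi_0)+R_k(x),$$
where $R_k$ and $\omega\cdot\partial_xR_k$ are $\cO(\Lambda)$ in $\mathcal C^\infty$, with $\Lambda:=\mu L^2/\kappa$. The map $x'=x+\partial_\xi S(x,\xi_0)$ is a diffeomorphism of $\IT^d$ close to the identity. Up to a unimodular factor independent of $k$, one has $\psi_k=e^{ik\cdot x'+iR_k}$. By Proposition~\ref{p:normal}(1), the vector field $\omega\cdot\partial_x-\omega\cdot\partial_{x'}$ is bounded in $\mathcal C^\infty$. So the Fourier coefficients of $R_k$ in the variable $x'$ satisfy
$$|\hat R_k(v)|\lesssim\Lambda\la v\ra^{-M}\la\omega\cdot v\ra^{-1}\quad\text{for every }M.$$

Let $R_k'$ be the part of $R_k$ with $|\omega\cdot v|\leq\Lambda$ if $\Lambda\geq1$, and let $R_k'=0$ otherwise. Then $R_k-R_k'$ is real and bounded in $\mathcal C^\infty$. By Remark~\ref{r:amplitude}, we can replace $R_k$ by $R_k'$, and later go back, at the cost of a constant. When $\Lambda\geq1$, each derivative $\partial_{x'}$ or $\omega\cdot\partial_{x'}$ applied to $e^{iR_k'}$ costs a factor $\cO(\Lambda)$. Thus, in both cases and up to a negligible error, the frequencies $v$ of $e^{iR_k'}$ satisfy
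$$|v|+|\omega\cdot v|\leq\mu^{-1/2}\Lambda\leq L'^2/\kappa\leq L'.$$
For such $v$ and $k\in X$, the point $\xi=k+v$ satisfies $|E(\xi)-e|\lesssim L'^2$, because $\nabla E=\kappa\omega+\cO(\kappa)$ and $\kappa\leq L'^2$. Moreover,
$$E(\xi)=\tfrac12\big|\xi-k_0+\nabla E(k_0)\big|^2+\text{const}+\cO(\mu L^2),\qquad\mu L^2\leq L'^2 .$$
All these points $\xi$ therefore lie within $\cO(L'^2/\lambda)$ of a single sphere of radius $\asymp\lambda$. Group the $k$ into cubes of side $L'$. The corresponding partial sums have their frequencies in boundedly overlapping balls of radius $\cO(L')$. Theorem~\ref{t:BD} now gives~\eqref{e:step}.
\end{proof}

\subsubsection{End of the proof}
Expand each $u_\theta$, $\theta\in\cS$, as in Proposition~\ref{p:normal}(3), and split the sum according to the integer part of $E_\theta(k)/\kappa$. By the Cauchy--Schwarz inequality, it suffices to bound, uniformly in $e$, the $\ell^2\to L^p$ norm of
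$$T:f\longmapsto\sum_{\theta\in\cS}\ \sum_{|E_\theta(k)-e|\leq\kappa}f_k^\theta\psi_k^\theta .$$

Cut each $\Box_2^\theta$ by a grid of side $\rho$. We call \emph{plate} the set of frequencies occurring in $T$ for one $\theta$ and one cell of its grid. For dyadic $m\geq1$, let $T_m$ be the restriction of $T$ to the plates whose cardinality lies in $[m,2m)$, and let $N_m$ be the number of these plates. Apply Theorem~\ref{t:dec} with $L=\kappa$, then Proposition~\ref{p:normal}(2) and Lemma~\ref{l:distorted}. This gives $\|T_m\|_{\ell^2\to L^{p_c}}\lessapprox m^{1/2-1/p_c}$. Trivially, $\|T_m\|_{\ell^2\to L^\infty}\lesssim(mN_m)^{1/2}$. By interpolation,
\begin{equation}\label{e:Tm}
\|T_m\|_{\ell^2\to L^p}^2\lessapprox m^{1-2/p}N_m^{1-p_c/p}.
\end{equation}

Put $\alpha=\rho/\lambda$. In each nonempty plate choose a point $k$, and let $\nu=\nabla E_\theta(k)/|\nabla E_\theta(k)|$. If $k'$ is another frequency occurring for the same $\theta$, then
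\begin{equation}\label{e:tangent}
|\nabla E_\theta(k)\cdot(k'-k)|\lesssim\kappa+|k'-k|^2 .
\end{equation}
So the plate lies in $k+\{|v|\lesssim\rho,\ |v\cdot\nu|\lesssim\rho\alpha\}$. If $|k'-k|\geq\rho$, then~\eqref{e:tangent} shows that $|\nu\cdot(k'-k)|\lesssim\eps|k'-k|$. As $\nabla^2E_\theta$ is close to the identity, the gradients at $k$ and $k'$ then make an angle $\gtrsim|k'-k|/\lambda$. Also, $\nabla E_\theta=\theta+\cO(\kappa)$, so a ball of radius $\alpha$ contains normals $\nu$ from only $\cO(1)$ values of $\theta$. Consequently each such ball contains $\cO(1)$ normals, and all the normals lie in a cap of radius $\cO(Y/\lambda)=\cO(\rho^d\alpha)$.

Set $m_0=\rho^d\alpha=Y/\lambda$. We always have $N_m\lesssim\alpha^{-n}$. If $m\lesssim m_0$, then~\eqref{e:exponents} bounds the right side of~\eqref{e:Tm} by a constant times
$$m_0^{1-2/p}\alpha^{-n(1-p_c/p)}=\kappa\lambda^{2\gamma}.$$
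If $m\gg m_0$, Lemma~\ref{l:count} gives $N_m\lessapprox\rho^{nd}m^{-d}$. In particular $m\lessapprox\rho^n$ whenever $N_m\neq0$. The resulting bound $m^{1-2/p}(\rho^{nd}m^{-d})^{1-p_c/p}$ is a power of $m$, so we only need to evaluate it at $m=\rho^n$ and at $m=\max(m_0,1)$.
\begin{itemize}
\item At $m=\rho^n$, it equals $\kappa^{2\sigma}$.
\item If $m_0\geq1$, then $\rho^{nd}m_0^{-d}=\alpha^{-n}/m_0$, so the value at $m_0$ is at most $\kappa\lambda^{2\gamma}$.
\item If $m_0<1$, that is $Y<\lambda$, the value at $m=1$ is $\rho^{nd(1-p_c/p)}=\kappa Y^{2\gamma}$.
\end{itemize}
Since $\gamma\leq0$, summing over the $\cO(\log\lambda)$ values of $m$ proves~\eqref{e:key}.

\appendix

\section{Lattice points in thin plates}\label{a:lattice}

Counting caps according to their number of lattice points, by means of the geometry of numbers, is the method of~\cite{GM}. We need the following version, which involves only the normal directions. We use two standard facts about a symmetric convex body with successive minima $t_1\leq\dots\leq t_d$. First, it contains $\cO(\prod_{t_i\leq1}t_i^{-1})$ lattice points~\cite{He}. Second, if $t_d\leq1$, this number is at most a constant times its volume, by Minkowski's second theorem.

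\begin{lemm}\label{l:count}
Let $\rho\geq1\geq\alpha>0$. Let $Z$ be a family of unit vectors lying in a cap of radius $\cO(\rho^d\alpha)$, with $\cO(1)$ members in each ball of radius $\alpha$. Put
$$K_\nu=\{v\in\IR^d:\ |v|\leq C\rho,\ |v\cdot\nu|\leq C\rho\alpha\}.$$
If $m\geq1$ and $m/(\rho^d\alpha)$ is large enough, then
$$\#\{\nu\in Z:\ \#(K_\nu\cap\Gamma^*)\geq m\}\lesssim(\log2\rho)^{2d}\rho^{nd}m^{-d}.$$
\end{lemm}

\begin{proof}
Let $R\gtrsim1$, and let $\Pi\neq\IR^d$ be a subspace spanned by lattice vectors of length $\cO(R)$. We first show that
\begin{equation}\label{e:dist}
\sum_{v\in\Gamma^*\setminus\Pi,\ |v|\lesssim R}\frac{1}{\dist(v,\Pi)}\lesssim R^{d-1}\log(2+R).
\end{equation}
From a fixed basis of $\Gamma^*$, choose vectors that span a complement uniformly transversal to $\Pi$. Adding all of them but one to $\Pi$ produces at most $d$ hyperplanes $\Pi_l$, whose intersection is $\Pi$. If $0<\dist(v,\Pi)\leq t$, then $0<\dist(v,\Pi_l)\leq t$ for some $l$. In that case the body $\{|x|\lesssim R,\ \dist(x,\Pi_l)\leq t\}$ contains $d$ independent lattice vectors, so it has $\cO(tR^{d-1})$ lattice points. There are thus $\cO(tR^{d-1})$ such $v$, and none if $t\ll R^{1-d}$. A dyadic summation gives~\eqref{e:dist}.

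Now let $K_\nu$ contain at least $m$ lattice points, and let $t_1,\dots,t_j$ be those of its successive minima that are at most $1$. Then $t_1\cdots t_j\lesssim1/m$. Also $j\leq n$, since $K_\nu$ has volume $\cO(\rho^d\alpha)$. As $t_i\gtrsim1/\rho$, we may fix $j$ and the dyadic sizes $R_i$ of $t_i\rho$ at the cost of a factor $(\log2\rho)^d$. There are independent $v_1,\dots,v_j\in\Gamma^*$ such that
\begin{equation}\label{e:vi}
|v_i|\lesssim R_i,\qquad|v_i\cdot\nu|\lesssim R_i\alpha .
\end{equation}

Fix $v_1,\dots,v_j$, and let $\Sigma$ be the $\alpha$-neighborhood, in the unit sphere, of the set of $\nu\in Z$ satisfying~\eqref{e:vi}. The bounds~\eqref{e:vi} persist on the cone $[0,1]\Sigma$. So its projection on the span of the $v_i$ has volume $\cO(\alpha^j\prod R_i/|v_1\wedge\dots\wedge v_j|)$. The cone also lies in a cylinder of length $2$ and radius $\cO(\min(1,\rho^d\alpha))$. Hence the fibers of the projection have volume $\cO((\rho^d\alpha)^{n-j})$. The number of these $\nu$ is therefore
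$$\lesssim\alpha^{-n}|\Sigma|\lesssim\rho^{d(n-j)}\frac{R_1\cdots R_j}{|v_1\wedge\dots\wedge v_j|}.$$
The denominator is the product of the distances from each $v_i$ to the span of the preceding ones. Summing over $v_j,\dots,v_1$ in this order with~\eqref{e:dist}, we obtain at most a constant times
$$(\log2\rho)^j\rho^{d(n-j)}(R_1\cdots R_j)^d\lesssim(\log2\rho)^d\rho^{nd}m^{-d}.\qedhere$$
\end{proof}

\section{Background on decoupling and semiclassical analysis}\label{a:background}

\begin{theo}[Decoupling]\label{t:BD}
Let $0<L\ll\lambda$. Let $(f_\tau)$ be trigonometric polynomials whose frequencies lie within $\cO(L^2/\lambda)$ of a sphere of radius $\asymp\lambda$, and in boundedly overlapping balls of radius $\asymp L$, one for each $\tau$. Then, for $2\leq p\leq p_c$ and every $\delta'>0$,
$$\Big\|\sum f_\tau\Big\|_p\leq\mathcal D\Big(\sum\|f_\tau\|_p^2\Big)^{1/2},\qquad\mathcal D\lesssim(\lambda/L)^{\delta'}.$$
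In the range~\eqref{e:lossless}, one has $\mathcal D\lesssim1$. If the balls lie within $\cO(L)$ of a hyperplane through the center of the sphere, the first bound holds for all $2\leq p\leq p_*$.
\end{theo}

For functions on $\IR^d$, the first assertion is the theorem of Bourgain and Demeter~\cite{BD}. The second is the classical C\'ordoba--Fefferman $L^4$ inequality if $d=2$ (see~\cite{De}), and the theorem of Wan and Yang~\cite{WY} if $d\geq3$. This is our only use of~\cite{WY}, and it serves only to take $\delta=0$. For the third, center the sphere at the origin and let the hyperplane be $\xi_1=0$. Then $(\xi_2,\dots,\xi_d)$ lies within $\cO(L^2/\lambda)$ of a sphere in $\IR^{d-1}$, whose critical exponent is $p_*$. We apply~\cite{BD} for each fixed $x_1$ and use Minkowski's inequality. When $d=2$, there are only $\cO(1)$ balls. To pass to periodic functions, multiply by $\Psi_0(x/R)$, with $\hat\Psi_0\in\mathcal C_c^\infty$, and let $R\to\infty$.

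We refer to~\cite{Zw} for the Weyl calculus. If $b$ is bounded with all its derivatives, or is a polynomial in $\xi$, and if $\phi$ is real with bounded derivatives of all positive orders, then
\begin{equation}\label{e:wkb}
e^{-i\phi/h}\Op_h^w(b)\big(e^{i\phi/h}\big)=b(x,\nabla\phi(x))+\cO(h)\quad\text{in }\mathcal C^\infty .
\end{equation}

Finally, we need the standard short-time dispersive estimate~\cite{KT,KTZ}. We recall its proof, because it matters here that no bound on time derivatives is required.

\begin{lemm}\label{l:disp}
Let $a(t,y,\eta)$ be real and smooth on $\IR\times T^*\IR^n$, and bounded with all its derivatives in $(y,\eta)$, uniformly in $t$. Suppose that $\partial_\eta^2a\geq\frac12\mathrm{Id}$ for $|\eta|\leq3C_0$. Let $U(t,t')$ be the propagator of $hD_t+\Op_h^w(a(t))$, and let $\chi_0\in\mathcal C_c^\infty$ be supported in $|\eta|\leq2C_0$. There is $t_0\in(0,1]$ such that, for $0<h\leq1$ and $|t-t'|\leq t_0$,
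$$\|\chi_0(hD)U(t,t')\chi_0(hD)\|_{L^1\to L^\infty}\lesssim h^{-n}(1+|t-t'|/h)^{-n/2}.$$
The constants depend on $a$ only through the stated bounds.
\end{lemm}

\begin{proof}
The method of characteristics solves $\partial_t\phi+a(t,y,\partial_y\phi)=0$ with $\phi|_{t=t'}=y\cdot\eta$ for a uniform time. It also solves the transport equations~\cite[Ch.~10]{Zw}. All $(y,\eta)$-derivatives of the solutions are controlled by those of $a$. Thus $U(t,t')\chi_0(hD)$ has kernel
$$(2\pi h)^{-n}\int e^{i(\phi-y'\cdot\eta)/h}A(t,t',y,\eta;h)\,d\eta,$$
up to an operator of norm $\cO(h^n)$ on $L^2$. Here $A$ is supported in $|\eta|\leq2C_0$ and is bounded with its $\eta$-derivatives. Between frequency cutoffs, the remainder is $\cO(1)$ from $L^1$ to $L^\infty$. Next,
$$\phi=y\cdot\eta-\int_{t'}^ta(s,y,\partial_y\phi(s))\,ds,\qquad\partial_y\phi=\eta+\cO(|t-t'|)\ \text{ in }\mathcal C^\infty .$$
So $\phi-y'\cdot\eta$ is a linear function of $\eta$ minus $(t-t')\Phi$, where $\Phi$ is bounded in $\mathcal C^\infty$. If $t_0$ is small, then $\partial_\eta^2\Phi\geq\frac14\mathrm{Id}$ for $|\eta|\leq\frac52C_0$. Stationary phase gives the claim.
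\end{proof}

\end{document}
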